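\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\let\emptyset\varnothing
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tait}{\mathrm{Tait}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Foam}{\mathsf{Foam}}
\newcommand{\kup}[1]{\langle #1\rangle}

\title{Free state spaces for unoriented SL(3) foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

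\begin{abstract}
The Khovanov--Robert evaluation of unoriented SL(3) foams extends in exactly one way to a functor that assigns to every planar trivalent graph a free graded module whose rank is its number of Tait colorings. Conical foams had supplied such a module for the dodecahedron. The functor is monoidal and self-dual, and its modules are cut out by explicit congruences along Kempe moves. It follows that the number of Tait colorings of any planar trivalent graph has a canonical and computable $q$-analogue, which extends the Kuperberg bracket. We also extend the evaluation and the functor to knotted graphs and to foams in four dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Tait coloring} of a trivalent graph, or \emph{web}, colors its edges by $1,2,3$ so that all three colors meet at every vertex. Kronheimer and Mrowka \cite{KM1} introduced an instanton homology $J^\sharp$ of webs in $\RR^3$, functorial for singular cobordisms called foams. They proposed that for a planar web $\Gamma$ its dimension should be the size of the set $\Tait(\Gamma)$ of Tait colorings, with a view to the four color theorem. They also outlined a combinatorial version $J^\flat$.

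Khovanov and Robert \cite{KR1} constructed $J^\flat$ on the category $\Foam$ of planar webs and foams in three dimensions, together with an equivariant refinement. Let $\kk$ be a field of characteristic two, let $R'=\kk[X_1,X_2,X_3]$ with $\deg X_i=2$, and let $R=\kk[E_1,E_2,E_3]$ be the ring of symmetric polynomials. Adapting a formula of Robert and Wagner \cite{RW}, they attach an element $\kup F\in R$ to each closed foam $F$. The universal construction \cite{BHMV} then gives a graded $R$-module $\kup\Gamma$, the \emph{state space}. It is spanned by the foams bounding $\Gamma$, modulo the kernel of the gluing pairing. Setting $E_1=E_2=0$ and $E_3=E$ in the evaluation gives a $\kk[E]$-module $\kup\Gamma_E$ in the same way. Setting all $E_i=0$ gives a vector space $\kup\Gamma_0$, which is $J^\flat(\Gamma)$ when $\kk=\mathbb F_2$.

One would like to obtain a \emph{free} graded $R$-module of rank $|\Tait(\Gamma)|$, and thus a categorification of the number of Tait colorings. Earlier work gives the following.
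\begin{itemize}
\item The state space is such a module when $\Gamma$ can be reduced to the empty web by removing faces with at most four sides \cite{KR1}. For these webs its graded rank is a $q$-analogue of $|\Tait(\Gamma)|$, see \cite[Section 2]{KS}.
\item For any $\Gamma$ one gets a projective module of the right rank after inverting $E_3+E_1E_2$, and $\kup\Gamma_E$ is free of the right rank \cite{KR1}.
\item The dodecahedron has $60$ Tait colorings. Boozer's computations \cite{B1} indicate that $\dim J^\flat=58$ for this web, and that the graded rank of $\kup\Gamma_E$ is not symmetric in $q$ and $q^{-1}$. See also \cite{B2}.
\item In \cite{KR2} Khovanov and Robert obtained a free module of rank $60$ for the dodecahedron. They allowed foams to have cone points, labelled by Kempe classes of colorings that satisfy a homogeneity condition. The condition fails already for the cube, and the case of a general web was left open.
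\end{itemize}
Gauge theory also provides invariants of the right size for planar webs \cite{KM3,KM4}, but these have no integer grading and are not defined over $R$.

We solve the problem for all planar webs, and show that the solution is unique.

\begin{thm}\label{thm:main}
There is a functor $\K$ from $\Foam$ to free graded $R$-modules such that
\begin{enumerate}[\rm(i)]
\item $\K(\emptyset)=R$, and a closed foam $F$ acts as multiplication by $\kup F$;
\item $\K(\Gamma)$ has rank $|\Tait(\Gamma)|$ for every planar web $\Gamma$.
\end{enumerate}
Any other such functor is isomorphic to $\K$, by a unique isomorphism that is the identity on $\emptyset$. The functor $\K$ is monoidal, each $\K(\Gamma)$ has a perfect symmetric form of degree zero, and there are natural identifications
\[
\kup\Gamma\ \subset\ \K(\Gamma)\ =\ \Hom_R(\kup\Gamma,R).
\]
\end{thm}

We call $\K(\Gamma)$ the \emph{Kempe module} of $\Gamma$. Definition~\ref{dfn:kempe} describes it without foams, as a module of functions on $\Tait(\Gamma)$. Setting $E_1=E_2=E_3=0$ gives a monoidal functor to graded vector spaces which has dimension exactly $|\Tait(\Gamma)|$ and has $J^\flat(\Gamma)$ as a subquotient. The Kempe module is also the state space of the largest theory of conical foams with polynomial evaluation (Proposition~\ref{prop:cones}).

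\begin{thm}\label{thm:q}
The graded rank $T_q(\Gamma)\in\ZZ_{\ge0}[q,q^{-1}]$ of $\K(\Gamma)$ is invariant under $q\mapsto q^{-1}$, depends only on the abstract graph $\Gamma$, and can be computed by solving finitely many linear equations over $\mathbb F_2$. It satisfies the circle, digon, triangle and square relations, so it is the Kuperberg bracket when $\Gamma$ is bipartite. As a module over the dot operators, $\K(\Gamma)$ has exactly one indecomposable summand for each Kempe class of colorings.
\end{thm}

The formula of \cite{KR1} requires certain surfaces in the foam to be orientable, so it does not apply to general foams in $\RR^4$. A correction by normal Euler numbers removes this restriction.

\begin{thm}\label{thm:4d}
The evaluation $\kup F\in R$ extends to all closed foams in $\RR^4$ by an explicit state sum. The functor $\K$ extends to framed webs in $\RR^3$ and foams in $\RR^3\times[0,1]$. It takes values in free $\frac12\ZZ$-graded $R$-modules and still satisfies {\rm(i)} and {\rm(ii)}.
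\end{thm}

The proof of Theorem~\ref{thm:main} has two steps. First we cap the bicolored cycles of a coloring with disks and fill in the third color. The resulting foams show that $\kup\Gamma$ is already free and self-dual away from the line $X_1=X_2=X_3$. This line has codimension two, so the only candidate for $\K(\Gamma)$ is the dual of $\kup\Gamma$. Second, the theory is compatible with a common translation of the $X_i$. It is therefore defined over a polynomial ring in two variables, and over such a ring the dual of a finitely generated module is free.

Sorting colorings by the edges or facets of one color is an idea used in \cite{KM3} and \cite{KR1}. The algebra follows a pattern familiar from equivariant cohomology: our congruences are in the style of \cite{CS,GKM}, and the link between such descriptions, reflexive modules and perfect pairings appears in \cite{AFP}. We make no comparison between $\K$ and $J^\sharp$, and our results do not give a proof of the four color theorem. We also do not decide for which webs $\kup\Gamma=\K(\Gamma)$, although Corollary~\ref{cor:criteria} gives criteria.

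Section~\ref{sec:kempe} defines Kempe modules. Section~\ref{sec:state} proves Theorem~\ref{thm:main} and compares $\K$ with the earlier theories. Section~\ref{sec:classes} proves Theorem~\ref{thm:q} and treats cones. Section~\ref{sec:4d} proves Theorem~\ref{thm:4d}.

\section{Kempe modules}\label{sec:kempe}

\subsection{Ground rings}
Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$. Put
\[
Y_i=X_j+X_k=X_i+E_1,\qquad R_i=R'[Y_j^{-1},Y_k^{-1}],
\]
so that $Y_1+Y_2+Y_3=0$. Let $\LL\subset\LL'$ be the fraction fields of $R\subset R'$. Unique factorization gives $R'=R_1\cap R_2\cap R_3$, hence
\begin{equation}\label{eq:cap}
R=\LL\cap R_1\cap R_2\cap R_3.
\end{equation}
Recall that $R'$ is a free $R$-module. Put
\[
D_2=Y_1Y_2+Y_1Y_3+Y_2Y_3=E_2+E_1^2,\qquad D_3=Y_1Y_2Y_3=E_3+E_1E_2,
\]
and let $A=\kk[D_2,D_3]$ and $A'=\kk[Y_1,Y_2]$. Then $R=A[E_1]$ and $R'=A'[E_1]$.

\begin{lem}\label{lem:free}
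If $N_0$ is a finitely generated graded $A$-module, then $\Hom_R(R\otimes_AN_0,R)$ is a free graded $R$-module of finite rank.
\end{lem}

\begin{proof}
Dualizing a finite free presentation of $N_0$ shows that $\Hom_A(N_0,A)$ is the kernel of a map of free modules. Since $A$ has global dimension two, this kernel is projective. It is graded, hence free. Now apply the flat base change $A\to R$.
\end{proof}

\subsection{Tait colorings and Kempe moves}
Until Section~\ref{sec:4d} all webs are planar. They may have multiple edges and circles without vertices. Let $c\in\Tait(\Gamma)$. The edges colored $j$ or $k$ form disjoint cycles of even length, the \emph{$jk$-cycles} of $c$. Let $d_i(c)$ be their number, and put $d(c)=d_1(c)+d_2(c)+d_3(c)$.

For a set $J$ of $jk$-cycles, let $c^J$ be the coloring obtained by exchanging $j$ and $k$ on the cycles in $J$. For a single cycle $C$ we write $c^C$, and call $c\mapsto c^C$ a \emph{Kempe move}. The classes of the equivalence relation generated by these moves are the \emph{Kempe classes}.

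The $2^{d_i(c)}$ colorings $c^J$ form a \emph{cube of type $i$}. They are exactly the colorings with the same $i$-colored edges as $c$. For each $i$, the cubes of type $i$ partition $\Tait(\Gamma)$.

Let $V'(\Gamma)$ be the space of functions $\Tait(\Gamma)\to\LL'$, with the nondegenerate form
\begin{equation}\label{eq:form}
(f,g)=\sum_{c\in\Tait(\Gamma)}\frac{f(c)g(c)}{Y_1^{d_1(c)}Y_2^{d_2(c)}Y_3^{d_3(c)}}.
\end{equation}
Let $V(\Gamma)$ be the $\LL$-subspace of functions with $f(\sigma c)=\sigma(f(c))$ for all $\sigma\in S_3$. By Galois descent $V'(\Gamma)=\LL'\otimes_\LL V(\Gamma)$. So $V(\Gamma)$ has dimension $|\Tait(\Gamma)|$, and the form on it is nondegenerate with values in $\LL$. A function $f$ has \emph{degree $m$} if each $f(c)$ is homogeneous of degree $m+d(c)$. The form then has degree zero.

\subsection{Foams}
We follow \cite{KR1}. A foam $U\colon\Gamma_0\to\Gamma_1$ is a compact $2$-complex in $\RR^2\times[0,1]$ which is a product near its boundary $\Gamma_0\sqcup\Gamma_1$. Locally it is a plane, three half-planes meeting along a line, or the cone over the tetrahedral graph. Its singular points form the seam graph $s(U)$. The components of $U\setminus s(U)$ are the \emph{facets}, and a facet $a$ carries some number $n(a)\ge0$ of dots.

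A \emph{coloring} $\gamma$ of $U$ colors the facets so that all three colors meet along each seam. It restricts to Tait colorings $\gamma_0$ and $\gamma_1$ of the two ends. The facets colored $j$ or $k$, together with $s(U)$, form a compact orientable surface $U_{jk}(\gamma)$. Its boundary consists of the $jk$-cycles of $\gamma_0$ and $\gamma_1$. Its Euler characteristic $\chi_i(U,\gamma)$ therefore satisfies
\begin{gather}
\chi_i(U,\gamma)\equiv d_i(\gamma_0)+d_i(\gamma_1)\pmod 2,\label{eq:parity}\\
\chi_i(U,\gamma)=\chi(s(U))+\sum_{\gamma(a)\ne i}\chi^\circ(a),\label{eq:local}
\end{gather}
where $\chi^\circ(a)=\chi(a\cup s(U))-\chi(s(U))$.

Put $P(U,\gamma)=\prod_aX_{\gamma(a)}^{n(a)}$, and define $[U]\colon V'(\Gamma_0)\to V'(\Gamma_1)$ by
\begin{equation}\label{eq:matrix}
([U]f)(c)=\sum_{\gamma\,:\,\gamma_1=c}f(\gamma_0)\,P(U,\gamma)\prod_{i=1}^3Y_i^{(d_i(\gamma_1)-d_i(\gamma_0)-\chi_i(U,\gamma))/2}.
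\end{equation}
The exponents are integers by \eqref{eq:parity}. The map $[U]$ sends $V(\Gamma_0)$ to $V(\Gamma_1)$. By \eqref{eq:local} it is homogeneous of degree
\[
\deg U=2\sum_an(a)-2\chi(U)-\chi(s(U)).
\]
Euler characteristics add when surfaces are glued along circles, so $U\mapsto[U]$ is a functor. If $\overline U$ is the mirror image of $U$ in a horizontal plane, then \eqref{eq:form} and \eqref{eq:matrix} show that $[\overline U]$ is adjoint to $[U]$.

For a closed foam $F$, the scalar $[F]$ is by definition the evaluation $\kup F$. We use one fact about it, which is also a special case of Proposition~\ref{prop:4d} below.

\begin{prop}[{\cite[Theorem 2.17]{KR1}}]\label{prop:int}
For every closed foam $F$ we have $\kup F\in R$.
\end{prop}

A foam $F\colon\emptyset\to\Gamma$ gives a vector $[F]\in V(\Gamma)$, and
\begin{equation}\label{eq:glue}
([F],[G])=\kup{\overline G\circ F}\in R.
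\end{equation}
Let $M(\Gamma)\subset V(\Gamma)$ be the $R$-span of these vectors. The identity foam with a dot over an edge $e$ acts by the \emph{dot operator} $x_e$, where $(x_ef)(c)=X_{c(e)}f(c)$.

\subsection{Congruences}
For a coloring $c$ and a set $J$ of its $jk$-cycles, put
\begin{align*}
m(J)&=\sum_{C\in J}\bigl(d_j(c^C)-d_j(c)\bigr),\\
\omega(c,J)&=Y_j^{(d_j(c)-d_j(c^J)+m(J))/2}\;Y_k^{(d_k(c)-d_k(c^J)-m(J))/2}.
\end{align*}
We will see in Lemma~\ref{lem:local} that these exponents are integers.

\begin{dfn}\label{dfn:kempe}
The \emph{Kempe module} $\K(\Gamma)$ consists of the $f\in V(\Gamma)$ such that
\begin{equation}\label{eq:cong}
\sum_{J\subset I}\omega(c,J)\,f(c^J)\ \in\ Y_i^{|I|}R_i
\end{equation}
for every permutation $(i,j,k)$, every coloring $c$ and every set $I$ of $jk$-cycles of $c$.
\end{dfn}

The conditions with $I=\emptyset$ say that $f$ takes values in $R'$. For a single cycle the condition is
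\begin{equation}\label{eq:one}
f(c)\equiv Y_k^{(d(c)-d(c^C))/2}f(c^C)\pmod{Y_iR_i}.
\end{equation}
All the conditions are homogeneous, so $\K(\Gamma)$ is a finitely generated graded $R$-module.

\section{State spaces}\label{sec:state}

\subsection{Foams spanned by Kempe cycles}
We state the next lemma for color $3$. The other colors are symmetric.

\begin{lem}\label{lem:foam}
Let $Q$ be a cube of type $3$. There is a foam $F_Q\colon\emptyset\to\Gamma$ without dots, and a set $\mathcal T$ of its facets, with the following properties.
\begin{enumerate}[\rm(a)]
\item The complement of the facets in $\mathcal T$ is a disjoint union of disks $\Delta_C$, one bounding each $12$-cycle $C$.
\item Restriction to $\Gamma$ is a bijection onto $Q$ from the set of colorings of $F_Q$ that give color $3$ to every facet in $\mathcal T$. For each of these colorings the $12$-surface is $\bigsqcup_C\Delta_C$.
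\end{enumerate}
\end{lem}

\begin{proof}
View $\Gamma$ in the boundary sphere of a $3$-ball. Span the $12$-cycles by disjoint properly embedded disks $\Delta_C$. They cut the ball into smaller balls, which we call chambers.

Fix a cycle $C$ and one of its two sides in the sphere. The $3$-colored edges on that side form a perfect matching of two sets of vertices taken together: the vertices strictly on that side, and the vertices of $C$ whose third edge leaves to that side. The first set has even size, because it is partitioned into $12$-cycles. So the second set has even size too. Join its elements in pairs by disjoint arcs in $\Delta_C$, and say that these arcs face the chamber on that side of $\Delta_C$. Do this for both sides of $C$, making the two systems of arcs transverse.

On the boundary sphere of a chamber, the $3$-colored edges and the arcs facing the chamber form disjoint simple closed curves. Span these curves by disjoint disks inside the chamber. Let $\mathcal T$ be the set of all these disks, and let $F_Q$ be their union with the $\Delta_C$.

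Three sheets meet along each arc. At a crossing of two arcs we see a plane with one half-plane attached above it and another attached below it, along transverse lines. This is the cone over the tetrahedral graph. So $F_Q$ is a foam with boundary $\Gamma$.

Give color $3$ to $\mathcal T$. To complete this to a coloring is to color the regions into which the arcs cut each $\Delta_C$ by $1$ and $2$, changing color across every arc. A disk cut by transverse proper arcs has exactly two such checkerboard colorings. They restrict to the two alternating colorings of $C$.
\end{proof}

\subsection{Local state spaces}
Let $\Lambda_i(\Gamma)\subset V'(\Gamma)$ be the $R_i$-span of $M(\Gamma)$. We call an $R_i$-submodule $\Lambda$ of $V'(\Gamma)$ \emph{self-dual} if it equals $\{f\in V'(\Gamma):(f,\Lambda)\subset R_i\}$.

\begin{lem}\label{lem:local}
The $R_i$-module $\Lambda_i(\Gamma)$ is free of rank $|\Tait(\Gamma)|$ and self-dual. The exponents in $\omega(c,J)$ are integers, and $\Lambda_i(\Gamma)$ is the set of $f\in V'(\Gamma)$ that satisfy the conditions \eqref{eq:cong} for this $i$.
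\end{lem}

\begin{proof}
By symmetry take $(i,j,k)=(3,1,2)$. Fix a cube $Q$ of type $3$ and a base coloring $c\in Q$, and let $\ell=d_3(c)$. We regard functions on $Q$ as functions on $\Tait(\Gamma)$ that vanish outside $Q$.

\emph{Step 1: a basis.} The polynomial $(X+X_1)(X+X_2)/(Y_1Y_2)\in R_3[X]$ equals $1$ at $X=X_3$ and vanishes at $X_1$ and $X_2$. Place it on every facet in $\mathcal T$, reading $X^n$ as $n$ dots. This gives an $R_3$-linear combination of foams, and hence a vector $u_Q\in\Lambda_3(\Gamma)$. Only the colorings in Lemma~\ref{lem:foam}(b) contribute, so $u_Q$ vanishes outside $Q$. Write $\chi_1(J)$ and $\chi_2(J)$ for the Euler characteristics attached to the coloring that extends $c^J$. The $12$-surface consists of $\ell$ disks, so $Y_3$ has exponent zero and
\begin{equation}\label{eq:u}
u_Q(c^J)=Y_1^{(d_1(c^J)-\chi_1(J))/2}\,Y_2^{(d_2(c^J)-\chi_2(J))/2}.
\end{equation}
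In particular the values of $u_Q$ on $Q$ are units of $R_3$.

For a $12$-cycle $C$ define a function $z_C$ on $Q$ by setting $z_C(c^J)=Y_3$ if $C\in J$, and $z_C(c^J)=0$ otherwise. Put $z_I=\prod_{C\in I}z_C$. Since $z_C^2=Y_3z_C$, the $R_3$-span $\cO_Q$ of the $z_I$ is a ring. If $e$ is an edge of $C$, then $x_e+X_{c(e)}$ acts on functions on $Q$ as multiplication by $z_C$. Therefore
\[
\Lambda_Q:=u_Q\,\cO_Q\ \subset\ \Lambda_3(\Gamma).
\]

\emph{Step 2: self-duality.} The matrix with entries $(u_Qz_I)(c^J)$ is triangular with respect to inclusion. Its determinant is a unit times $Y_3^{\sum_I|I|}=Y_3^{\ell2^{\ell-1}}$. On functions on $Q$ the form \eqref{eq:form} is diagonal, and each of its $2^\ell$ diagonal entries is a unit times $Y_3^{-\ell}$. So the Gram determinant of the vectors $u_Qz_I$ is a unit of $R_3$. The entries of the Gram matrix lie in $R_3$ by \eqref{eq:glue}.

Different cubes are orthogonal. Hence $\Lambda=\bigoplus_Q\Lambda_Q$ is free of rank $|\Tait(\Gamma)|$ and self-dual. We have $\Lambda\subset\Lambda_3(\Gamma)$, and $(\Lambda_3(\Gamma),\Lambda)\subset R_3$ by \eqref{eq:glue}. It follows that
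\begin{equation}\label{eq:sum}
\Lambda_3(\Gamma)=\bigoplus_Q\Lambda_Q.
\end{equation}

\emph{Step 3: the congruences.} If $g=\sum_I\lambda_Iz_I$ with $\lambda_I\in\LL'$, then M\"obius inversion gives $\lambda_IY_3^{|I|}=\sum_{J\subset I}g(c^J)$. So
\begin{equation}\label{eq:mobius}
g\in\cO_Q\iff\sum_{J\subset I}g(c^J)\in Y_3^{|I|}R_3\ \text{ for all }I.
\end{equation}
Exchanging the colors on $\Delta_C$ affects only the facets in $\Delta_C$. By \eqref{eq:local} there are integers $\mu_C$ with
\[
\chi_1(J)=\chi_1(\emptyset)+\sum_{C\in J}\mu_C,\qquad\chi_2(J)=\chi_2(\emptyset)-\sum_{C\in J}\mu_C.
\]
By \eqref{eq:parity} we can write $d_1(c^C)-d_1(c)=\mu_C+2r_C$ with $r_C\in\ZZ$. Put $t=Y_1/Y_2$. Then \eqref{eq:u} gives
\[
\omega(c,J)=\frac{u_Q(c)}{u_Q(c^J)}\,h(c^J),\qquad\text{where}\quad h(c^J)=\prod_{C\in J}t^{r_C}.
\]
In particular the exponents in $\omega(c,J)$ are integers.

Since $t\equiv1\pmod{Y_3R_3}$, the function
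\[
h=\prod_C\Bigl(1+\frac{t^{r_C}+1}{Y_3}\,z_C\Bigr)
\]
lies in $\cO_Q$. So does $h^{-1}$, by the same formula with $-r_C$. Thus $f|_Q$ lies in $u_Q\cO_Q$ if and only if the function $c^J\mapsto\omega(c,J)f(c^J)$ lies in $\cO_Q$. By \eqref{eq:mobius} this is \eqref{eq:cong}. The argument applies to any base coloring, and to either order of $1$ and $2$.
\end{proof}

\subsection{Duality and freeness}
For $N\subset V(\Gamma)$ put $N^\vee=\{f\in V(\Gamma):(f,N)\subset R\}$. We often omit $\Gamma$ from the notation.

\begin{prop}\label{prop:dual}
Let $\Gamma$ be a planar web.
\begin{enumerate}[\rm(a)]
\item The map $F\mapsto[F]$ identifies $\kup\Gamma$ with $M$.
\item $M\subset\K=M^\vee=\K^\vee$.
\item $\K$ is a free graded $R$-module of rank $|\Tait(\Gamma)|$, and $R_i\otimes_R\K=\Lambda_i$.
\item If $N$ is a free $R$-module with $M\subset N\subset\K$, then $N=\K$.
\end{enumerate}
\end{prop}

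\begin{proof}
By Lemma~\ref{lem:local}, $M$ spans $V'$ over $\LL'$, and hence spans $V$ over $\LL$. So the form is nondegenerate on $M$, and (a) follows from \eqref{eq:glue}. It also follows that $M^\vee=\Hom_R(M,R)$.

The same lemma gives
\begin{equation}\label{eq:inter}
\K=V\cap\Lambda_1\cap\Lambda_2\cap\Lambda_3,
\end{equation}
so $M\subset\K$. Let $f\in V$. By \eqref{eq:cap}, $f\in M^\vee$ if and only if $(f,\Lambda_i)\subset R_i$ for all $i$. By self-duality this means that $f\in\Lambda_i$ for all $i$. Thus $M^\vee=\K$. Equations \eqref{eq:cap} and \eqref{eq:inter} also give $(\K,\K)\subset R$. Hence $\K\subset\K^\vee\subset M^\vee=\K$, which proves (b).

For (c), define a \emph{shifted dot} to be a dot plus the scalar $E_1$. On a facet colored $i$ it contributes $Y_i$ instead of $X_i$. The foams decorated only with shifted dots span $M$ over $R$. Let $M_0$ be the $A$-span of their vectors. These vectors take values in $A'[D_3^{-1}]\cap R'=A'$, so $M_0$ is a finitely generated graded $A$-module. Since $R'=\bigoplus_nE_1^nA'$, we have
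\[
M=\bigoplus_nE_1^nM_0=R\otimes_AM_0.
\]
By Lemma~\ref{lem:free}, $\K=\Hom_R(M,R)$ is free. A basis of $\K$ is a basis of $V$ over $\LL$, and hence of $V'$ over $\LL'$. Its $R_i$-span is $\Lambda_i$, because $M\subset\K\subset\Lambda_i$.

In (d), the modules $N$ and $\K$ have the same rank and the same $R_i$-span. So the determinant of the inclusion is a unit in each $R_i$. By \eqref{eq:cap} it is a unit in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U\colon\Gamma_0\to\Gamma_1$ be a foam. Then $[\overline U]$ maps $M(\Gamma_1)$ to $M(\Gamma_0)$, so its adjoint $[U]$ maps $M(\Gamma_0)^\vee$ to $M(\Gamma_1)^\vee$. Thus $\K$ is a functor. Property (i) is clear. Property (ii), the perfect form and the two identifications come from Proposition~\ref{prop:dual}.

Multiplication of functions gives an isometry $V(\Gamma)\otimes_\LL V(\Gamma')\cong V(\Gamma\sqcup\Gamma')$, compatible with disjoint unions of foams. It maps $\Lambda_i(\Gamma)\otimes\Lambda_i(\Gamma')$ into $\Lambda_i(\Gamma\sqcup\Gamma')$. By \eqref{eq:inter} it maps $\K(\Gamma)\otimes_R\K(\Gamma')$ into $\K(\Gamma\sqcup\Gamma')$. Both modules equal their own duals, so this inclusion is an equality. Hence $\K$ is monoidal.

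Now let $\cF$ be any functor to free graded $R$-modules that satisfies (i) and (ii). Let $W$ be the free $R$-module on the foams $\emptyset\to\Gamma$. Define
\[
W\xrightarrow{\ \alpha\ }\cF(\Gamma)\xrightarrow{\ \beta\ }\Hom_R(W,R),\qquad\alpha(F)=\cF(F)1,\quad\beta(v)(G)=\cF(\overline G)v.
\]
By (i), $\beta\alpha$ is the gluing pairing. Its image is isomorphic to $M$, which has the same rank as $\cF(\Gamma)$. Hence $\beta$ is injective, and every $v\in\cF(\Gamma)$ has a nonzero multiple in the image of $\alpha$ (unless $v=0$). It follows that $\beta(v)$ vanishes on the kernel of the pairing. So $\beta$ embeds $\cF(\Gamma)$ in $\Hom_R(M,R)=\K(\Gamma)$, with image containing $M$. By Proposition~\ref{prop:dual}(d), $\beta$ is an isomorphism onto $\K(\Gamma)$.

This isomorphism is characterized by the equation $(\beta(v),[G])=\cF(\overline G)v$. The equation shows that $\beta$ preserves degrees and commutes with foams. Any natural isomorphism that is the identity on $\emptyset$ satisfies the same equation, so it equals $\beta$.
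\end{proof}

\subsection{Base change}
For a homomorphism $\phi\colon R\to S$ of commutative rings, let $\kup\Gamma_\phi$ be the state space defined by the evaluation $\phi(\kup F)$. By \eqref{eq:glue} it is the quotient of
\[
N_\phi=\operatorname{im}\bigl(S\otimes_RM\to S\otimes_R\K\bigr)
\]
by the kernel of the form on $N_\phi$. In particular it is a subquotient of $S\otimes_R\K(\Gamma)$.

\begin{cor}\label{cor:support}
The module $\K(\Gamma)/\kup\Gamma$ is killed by a power of the ideal $(D_2,D_3)$. If $\phi(D_2)$ and $\phi(D_3)$ generate the unit ideal of $S$, then $\kup\Gamma_\phi=S\otimes_R\K(\Gamma)$ is free of rank $|\Tait(\Gamma)|$.
\end{cor}

\begin{proof}
We have $R_i\otimes_R(\K/M)=0$ for all $i$. So $R'\otimes_R(\K/M)$ is killed by a power of the ideal $(Y_1Y_2,Y_1Y_3,Y_2Y_3)$, which contains $D_2$ and $D_3$. The first claim follows because $R'$ is free over $R$. Under the hypothesis of the second claim, $N_\phi=S\otimes_R\K$, and the form on this module is perfect.
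\end{proof}

\begin{cor}\label{cor:criteria}
For a planar web $\Gamma$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\kup\Gamma=\K(\Gamma)$.
\item $\kup\Gamma$ is a free $R$-module.
\item $\dim\kup\Gamma_0=|\Tait(\Gamma)|$.
\item The graded rank of $\kup\Gamma_E$ is invariant under $q\mapsto q^{-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\K$ is free with a perfect form of degree zero, (a) implies the others. Proposition~\ref{prop:dual}(d) shows that (b) implies (a). If (c) holds, then $M$ maps onto $\kk\otimes_R\K$, and (a) follows from the graded Nakayama lemma.

For $S=\kk[E]$, Corollary~\ref{cor:support} shows that $N_\phi$ has full rank in $\kk[E]\otimes_R\K$. So $N_\phi=\kup\Gamma_E$. The degrees of a homogeneous basis of $\K$ add up to zero. If (d) holds, so do those of $N_\phi$. The determinant of the inclusion then has degree zero, so $N_\phi=\kk[E]\otimes_R\K$. Nakayama's lemma again gives (a).
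\end{proof}

\subsection{The four-periodic complex}
Let $K_0,K_1,L_0,L_1$ be webs that agree outside a disk, which they enter through four ends. In $K_0$ the ends are joined by two horizontal arcs, and in $K_1$ by two vertical arcs. The web $L_n$ is $K_n$ with an edge added between the two arcs. There are standard foams
\begin{equation}\label{eq:square}
L_0\longrightarrow L_1\longrightarrow K_0\longrightarrow K_1\longrightarrow L_0.
\end{equation}
In order, they are a foam with one tetrahedral point, an unzip, a saddle and a zip \cite{KM1}. The resulting complex of state spaces is exact after inverting $D_3$ \cite[Proposition 4.12]{KR1}. We can extend this to the complement of the line $X_1=X_2=X_3$.

\begin{prop}\label{prop:square}
Applying $\K$ to \eqref{eq:square} gives a four-periodic complex whose homology is killed by a power of $(D_2,D_3)$.
\end{prop}

\begin{proof}
Consider a coloring of the part outside the disk. If the four ends have one color, it extends to $K_0$ and $K_1$. If they carry two colors, each twice, it extends to the pair $L_1,K_0$, to the pair $K_1,L_0$, or to the pair $L_0,L_1$. These cases occur when ends of equal color are paired horizontally, vertically and diagonally, respectively. There are no other extensions, and the extension to the two webs and to the foam between them is unique. In particular consecutive maps compose to zero.

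As in Corollary~\ref{cor:support}, it suffices to show that the complex of modules $\Lambda_3$ is exact. This complex splits according to the set of $3$-colored edges outside the disk. By \eqref{eq:sum}, each nonzero term of a summand is $\Lambda_Q$ for one cube $Q$.

Let $U$ be one of the four foams or its mirror image, mapping $\Lambda_Q$ to $\Lambda_{Q'}$. Suppose that its $12$-surface is a product, or merges two cycles into one. We claim that $[U]$ is then onto. Each coloring in $Q'$ extends uniquely over $U$, and $Y_3$ has exponent zero in \eqref{eq:matrix}. So $[U]u_Q=u_{Q'}g$, where all values of $g\in\cO_{Q'}$ are units. Multiplication by $g$ has unit determinant, so $g$ is invertible in $\cO_{Q'}$. The image of $[U]$ is stable under dots placed outside the disk, hence under $\cO_{Q'}$. This proves the claim.

If some end has color $3$, a nonzero summand has two terms of equal rank, and the $12$-surface between them is a product. So the map is an isomorphism.

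If no end has color $3$, the $12$-curves outside the disk include two arcs. By planarity they pair the ends horizontally or vertically, and their colors can be exchanged independently. By the list above, a nonzero summand has three consecutive terms, of ranks $r,2r,r$. The first foam splits a cycle and the second merges two cycles. The second map is onto. The first is adjoint to a surjection of modules with perfect forms, so it is injective with image a direct summand. Comparing ranks proves exactness in the middle.
\end{proof}

\section{Kempe classes and cones}\label{sec:classes}

\subsection{Graded ranks}
Write $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$. For a Kempe class $\kappa$, let $\K(\Gamma,\kappa)$ consist of the elements of $\K(\Gamma)$ that vanish outside $\kappa$. A Kempe class is stable under $S_3$ and is a union of cubes of each type. Hence there is an orthogonal decomposition
\[
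\K(\Gamma)=\bigoplus_\kappa\K(\Gamma,\kappa).
\]
Each summand is graded free of rank $|\kappa|$ and has a perfect form. So its graded rank $T_q(\Gamma,\kappa)$ is invariant under $q\mapsto q^{-1}$. Following \cite{KR2}, call $\kappa$ \emph{homogeneous} if $d(c)$ is constant on $\kappa$. Let $1_\kappa$ be the indicator function of $\kappa$.

\begin{prop}\label{prop:classes}
Let $\kappa$ be a Kempe class, and let $\delta$ be the maximum of $d(c)$ on $\kappa$.
\begin{enumerate}[\rm(a)]
\item $\K(\Gamma,\kappa)$ is indecomposable as a module over $R$ and the operators $x_e$.
\item The exponents that occur in $T_q(\Gamma,\kappa)$ are exactly $-n,-n+2,\dots,n$, for some $n\le\delta$.
\item If $n=\delta$, then $\kappa$ is homogeneous, and the part of degree $-\delta$ is spanned by $1_\kappa$.
\item If $\Gamma$ has a vertex, then $T_q(\Gamma,\kappa)\in[2][3]\,\ZZ_{\ge0}[q,q^{-1}]$.
\end{enumerate}
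\end{prop}

\begin{proof}
The joint eigenvalues of the $x_e$ separate the colorings. So a subspace of $V'$ stable under all $x_e$ is the space of functions supported on some set of colorings.

(a) By this remark, the projection onto a summand is multiplication by the indicator function $1_Z$ of a set $Z\subset\kappa$. It preserves each $\Lambda_i$. Applying it to $u_Q$ shows that $1_Z|_Q\in\cO_Q$. Elements of $\cO_Q$ are constant modulo $Y_i$, so $1_Z$ is constant on every cube. Hence $Z$ is empty or equal to $\kappa$.

(b) The exponent in \eqref{eq:one} is an integer, so $d(c)$ has constant parity on $\kappa$. Thus all degrees have the parity of $\delta$. They are at least $-\delta$, because the values of our functions are polynomials.

Suppose that some degree $m$ of this parity is missing between the lowest and highest degrees of a homogeneous basis. By symmetry we may assume $m\le0$. Let $N\ne0$ be the span of the basis elements of degree less than $m$. The $x_e$ have degree two, so they preserve $N$. Hence $\LL'N$ is the space of functions on a set of colorings, and the form is nondegenerate on it. But the pairing of two basis elements of $N$ has negative degree, and so vanishes. This is a contradiction.

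(c) Let $f\ne0$ have degree $-\delta$. Its values are constants, and $f(c)=0$ if $d(c)<\delta$. By \eqref{eq:one}, $f(c)=0$ if and only if $f(c^C)=0$. So $f$ vanishes nowhere on $\kappa$, and $\kappa$ is homogeneous. Now \eqref{eq:one} shows that $f$ is constant on $\kappa$.

(d) The three dot operators at a vertex extend the action of $R$ to an action of $R'$. Since $\K(\Gamma,\kappa)$ is free over $R$, it has depth three, so it is free over $R'$. The graded rank of $R'$ over $R$ is $q^3[2][3]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
The symmetry and the last statement have just been proved. Definition~\ref{dfn:kempe} refers only to the abstract graph. In each degree it is a finite system of linear equations with coefficients in $\mathbb F_2$. The Hilbert series of $\K(\Gamma)$ is
\[
\frac{T_q(\Gamma)}{(1-q^2)(1-q^4)(1-q^6)}.
\]
By Proposition~\ref{prop:classes}(b), the degrees $m$ with $|m|\le\max_cd(c)$ suffice to determine $T_q(\Gamma)$.

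By \cite[Section 3]{KR1}, state spaces satisfy the following isomorphisms of graded modules. An innermost circle can be removed at the cost of a factor $[3]$, and a digon face at the cost of a factor $[2]$. A triangular face can be contracted to a vertex. A square face gives the direct sum of its two smoothings. Applying $\Hom_R(-,R)$ gives the same isomorphisms for $\K$. The circle, digon and square relations determine the bracket of a bipartite web \cite{Ku}, in the normalization with positive coefficients.
\end{proof}

\subsection{Weighted cones}
A conical foam in the sense of \cite{KR2} may have finitely many points $p$ at which it is the cone over some web $\Gamma(p)$ in a small sphere. We allow $\Gamma(p)$ to be disconnected. As in \cite{KR2}, each bicolored surface is smoothed at $p$ by separating the disks that meet there.

Instead of a Kempe class, attach to each $p$ a \emph{weight} $f_p\in V(\Gamma(p))$. Multiply the term of a coloring $\gamma$ in \eqref{eq:matrix} by $\prod_pf_p(\gamma|_{\Gamma(p)})$. The cone over $\Gamma$ with weight $f$, viewed as a foam $\emptyset\to\Gamma$, then has vector $f$.

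\begin{prop}\label{prop:cones}
If all weights lie in Kempe modules, then every closed weighted conical foam evaluates to an element of $R$, and the state space of $\Gamma$ in this theory is $\K(\Gamma)$. If $f\in V(\Gamma)\setminus\K(\Gamma)$, then some closed foam with a single cone point, of weight $f$, has evaluation outside $R$.
\end{prop}

\begin{proof}
The evaluation lies in $\LL$ and is multilinear in the weights. If $f_p=[G_p]$ for ordinary foams $G_p$, it equals the evaluation of the ordinary foam obtained by replacing each cone by $G_p$. An element of a Kempe module is an $R_i$-linear combination of such weights, for each $i$. So the evaluation lies in $R$ by \eqref{eq:cap}.

It follows that the vector of a weighted conical foam bounding $\Gamma$ lies in $M^\vee=\K$. Every element of $\K$ is the vector of a cone, and the form on $\K$ is nondegenerate. So the state space is $\K(\Gamma)$. The last statement is the equality $\K=M^\vee$.
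\end{proof}

\begin{rmk}
The cones of \cite{KR2} have weight $1_\kappa$ with $\kappa$ homogeneous. The polynomiality statement of \cite[Section 2.4]{KR2} thus amounts to $1_\kappa\in\K(\Gamma)$. It places the conical state space of that paper between $\kup\Gamma$ and $\K(\Gamma)$. We do not use that statement, and we do not know whether the conical state space is always all of $\K(\Gamma)$.
\end{rmk}

\begin{exa}
Suppose that $\Gamma$ has a vertex and that $d_1(c)=d_2(c)=d_3(c)=1$ for some $c$. The Kempe class of $c$ is then one free $S_3$-orbit. The conditions \eqref{eq:one} follow from equivariance. So $\K(\Gamma,\kappa)$ is a copy of $R'$ generated in degree $-3$. The dodecahedron has ten Kempe classes, all of this kind \cite[Section 3.2]{KR2}. Hence $T_q=10[2][3]$, as found in \cite{KR2}.
\end{exa}

\begin{exa}
The graph of the three-dimensional cube has one Kempe class. In six of its colorings all three edge directions are monochromatic, and $d=6$. In the other eighteen exactly one direction is monochromatic, and $d=4$. The constant weight violates \eqref{eq:one}, which explains the non-polynomial evaluation found in \cite[Section 3.3]{KR2}.

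To get a valid weight, choose a direction $x$. Put $f(c)=Y_{c(x)}$ on the first six colorings. On the others put $f(c)=0$ if $x$ is the monochromatic direction, and $f(c)=1$ otherwise. This is an element of $\K(\Gamma)$ of degree $-4$. For instance, let $c$ be one of the six with $c(x)=1$, and let $I$ be its pair of $12$-cycles. The sum in \eqref{eq:cong} is then
\[
Y_1+Y_2+Y_2+Y_2^2/Y_1=Y_3^2/Y_1.
\]
The square relation gives $T_q=2[2]^2[3]$.
\end{exa}

\section{Foams in four dimensions}\label{sec:4d}

\subsection{Framings}
We now use the webs in $\RR^3$ and the foams in $\RR^3\times[0,1]$ of \cite{KM1}. Up to a local diffeomorphism, these are the previous local models lying in a plane or a hyperplane. A \emph{framing} of a web is a line field along it, transverse to each edge and to the plane of each vertex. Planar webs get the vertical framing.

Let $U$ be a foam between framed webs. At each point of $s(U)$ the tangent planes of the adjacent facets span a hyperplane. Choose a line field along $s(U)$ that is transverse to these hyperplanes and agrees with the framings at the ends. The space of such choices is contractible.

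Each facet $a$ now has a normal line field along its whole boundary. Let $e(a)\in\frac12\ZZ$ be its relative normal Euler number, which is half the obstruction to extending this line field over $a$. These are the face-by-face self-intersection numbers of \cite{KM1}. They add when facets are glued, and they vanish for foams in $\RR^2\times[0,1]$.

Define $[U]$ by \eqref{eq:matrix}, with $\chi_i$ replaced by
\begin{equation}\label{eq:tilde}
\widetilde\chi_i(U,\gamma)=\chi(s(U))+\sum_{\gamma(a)\ne i}\Bigl(\chi^\circ(a)+\tfrac12e(a)\Bigr).
\end{equation}
The exponents now lie in $\frac18\ZZ$, so for the moment we adjoin eighth roots of the $Y_i$ to $\LL'$. As before, $U\mapsto[U]$ is a functor. The map $[U]$ has degree
\[
2\sum_an(a)-2\chi(U)-\chi(s(U))-\sum_ae(a).
\]
For a closed foam we obtain the evaluation
\begin{equation}\label{eq:4d}
\kup F=\sum_\gamma\frac{P(F,\gamma)}{Y_1^{\widetilde\chi_1(F,\gamma)/2}\,Y_2^{\widetilde\chi_2(F,\gamma)/2}\,Y_3^{\widetilde\chi_3(F,\gamma)/2}}.
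\end{equation}

\subsection{Integrality}
We need the theorem of Whitney and Massey \cite{Ma}. It says that the normal Euler number of a closed connected nonorientable surface $\Sigma$, smoothly embedded in $\RR^4$, lies in
\[
\{2\chi-4,\ 2\chi,\ 2\chi+4,\ \dots,\ 4-2\chi\},\qquad\chi=\chi(\Sigma).
\]
For an orientable surface the normal Euler number is zero. In both cases
\begin{equation}\label{eq:massey}
\nu(\Sigma):=\tfrac12\chi(\Sigma)+\tfrac14e(\Sigma)\ \text{ is an integer, and }\ \nu(\Sigma)\le1.
\end{equation}
With this input, the integrality argument of \cite{KR1} goes through.

\begin{prop}\label{prop:4d}
For a closed foam $F\subset\RR^4$, all exponents in \eqref{eq:4d} are integers, and $\kup F\in R$.
\end{prop}

\begin{proof}
Round the corners of $F_{jk}(\gamma)$ along $s(F)$, keeping it transverse to the chosen line field. Each component $\Sigma$ becomes a smooth closed surface with normal Euler number $\sum_{a\subset\Sigma}e(a)$. So $\widetilde\chi_i/2$ is the sum of $\nu(\Sigma)$ over the components, and it is an integer.

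The sum \eqref{eq:4d} is symmetric. By \eqref{eq:cap} it suffices to show that it lies in $R_3$. Fix a coloring $\gamma$, and let $\Sigma_1,\dots,\Sigma_r$ be the components of $F_{12}(\gamma)$. The colorings with the same $3$-colored facets as $\gamma$ are obtained by exchanging $1$ and $2$ on some of these components. By \eqref{eq:tilde}, the exchange on $\Sigma_s$ adds an integer $\mu_s$ to $\widetilde\chi_1/2$ and subtracts it from $\widetilde\chi_2/2$. This integer does not depend on the colors of the other components.

Let $\Sigma_s$ carry $a_s$ dots of color $1$ and $b_s$ dots of color $2$. The total contribution of these $2^r$ colorings is an element of $R_3$ times
\[
\prod_{s=1}^r\frac{X_1^{a_s}X_2^{b_s}+X_2^{a_s}X_1^{b_s}(Y_2/Y_1)^{\mu_s}}{Y_3^{\nu(\Sigma_s)}}.
\]
Each numerator lies in $Y_3R_3$, and $\nu(\Sigma_s)\le1$ by \eqref{eq:massey}.
\end{proof}

\begin{exa}
Take a projective plane with $n$ dots. If $e=2$, it evaluates to the complete symmetric polynomial of degree $n-2$ in the $X_i$, just as a sphere does. If $e=-2$, it evaluates to $X_1^n+X_2^n+X_3^n$. Connected sum of a facet with an undotted plane of the first kind never changes $[U]$. The same rule holds for $J^\sharp$ \cite[Section 4]{KM2}.
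\end{exa}

\subsection{State spaces of knotted webs}

\begin{lem}\label{lem:fill}
Every Tait coloring of a web $K\subset\RR^3$ extends to a coloring of some foam $\emptyset\to K$, and of some foam $K\to\emptyset$.
\end{lem}

\begin{proof}
Take a diagram of $K$. Just beside each crossing, perform a saddle on the two strands if they have the same color. If they have different colors, zip them together and give the new edge the third color. In the first case the crossing becomes a curl, which an isotopy removes. In the second it becomes a half twist of two edges at a vertex, which is removed by turning the vertex over. This gives a colored foam from $K$ to a planar web. Lemma~\ref{lem:foam} closes it off. Reversing time gives a foam in the other direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4d}]
The first statement is Proposition~\ref{prop:4d}. For a framed web $K$, let $W_+(K)$ and $W_-(K)$ be the free graded $R$-modules on the foams $\emptyset\to K$ and $K\to\emptyset$. Evaluation pairs them with values in $R$. Let $N(K)$ be the quotient of $W_-(K)$ by the kernel of this pairing, and define
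\[
\widehat\K(K)=\Hom_R(N(K),R).
\]
A foam $K_0\to K_1$ induces a map $N(K_1)\to N(K_0)$. So $\widehat\K$ is a functor, and it satisfies (i).

\emph{Rank.} Put $\tau=|\Tait(K)|$. Over the extended field, the pairing factors through the space of functions on $\Tait(K)$. So its rank is at most $\tau$. Given $c\in\Tait(K)$, take a colored foam $(F,\gamma)$ as in Lemma~\ref{lem:fill}. Place the polynomial $\prod_{l\ne\gamma(a)}(X+X_l)$ on each facet $a$. Only the coloring $\gamma$ survives, so we get a nonzero function supported at $c$. The same construction works on the other side. Hence the pairing has rank exactly $\tau$.

\emph{Freeness.} The foams with shifted dots form bases of $W_\pm(K)$, and the pairing between these bases takes values in $R\cap A'[D_3^{-1}]=A$. Let $N_0$ be the $A$-span of the basis of $W_-(K)$, modulo the kernel of the pairing. Comparing powers of $E_1$ gives $N(K)=R\otimes_AN_0$. Pairing with $\tau$ suitable basis elements of $W_+(K)$ embeds $N_0$ in $A^\tau$, so $N_0$ is finitely generated. By Lemma~\ref{lem:free}, $\widehat\K(K)$ is free of rank $\tau$.

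\emph{Planar webs.} Let $U\colon\Gamma_0\to\Gamma_1$ be a four-dimensional foam between planar webs. Any coloring of $U$ can be closed off at both ends using Lemma~\ref{lem:foam}. Proposition~\ref{prop:4d} and \eqref{eq:parity} then show that the exponents in $[U]$ are integers. So $[U]$ maps $V(\Gamma_0)$ to $V(\Gamma_1)$.

By Proposition~\ref{prop:4d} again, $[U]$ maps $M(\Gamma_0)$ into $M(\Gamma_1)^\vee=\K(\Gamma_1)$. It therefore maps $\Lambda_i(\Gamma_0)$ to $\Lambda_i(\Gamma_1)$. By \eqref{eq:inter} it maps $\K(\Gamma_0)$ to $\K(\Gamma_1)$.

Now take $\Gamma_0=\Gamma$ and $\Gamma_1=\emptyset$. We see that $N(\Gamma)$ is a module of linear forms on $V(\Gamma)$, and that the bilinear form identifies it with a module between $M(\Gamma)$ and $\K(\Gamma)^\vee=\K(\Gamma)$. These two modules both have dual $\K(\Gamma)$. Hence $\widehat\K(\Gamma)=\K(\Gamma)$, and foams act on it by the maps $[U]$. Thus $\widehat\K$ extends $\K$.
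\end{proof}

For planar webs, then, all four-dimensional foams act on the Kempe modules by explicit matrices. For knotted webs we have no description of $\widehat\K(K)$ by congruences, and we do not claim that the extension is monoidal or unique.

\end{document}
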